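\documentclass{amsart}
\usepackage{amssymb}

\title[Left properness over tame polynomial monads]{Left properness for algebras over tame polynomial monads in general monoidal model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Ee{\mathcal{E}}
\def\Nn{\mathcal{N}}
\def\Vv{\mathcal{V}}
\def\Xx{\mathcal{X}}
\def\BB{\mathbb{B}}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\ZZ{\mathbb{Z}}
\def\PD{\widehat{\mathbb{D}}}
\def\Set{\mathrm{Set}}
\def\sSet{\mathrm{sSet}}
\def\Ch{\mathrm{Ch}}
\def\Tel{\mathrm{Tel}}
\def\cell{\mathrm{cell}}
\def\pp{\mathbin{\square}}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{defin}[subsection]{Definition}
\newtheorem{pro}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{corol}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
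\newtheorem{example}[subsection]{Example}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We determine the conditions on a monoidal model category under which the algebras over tame polynomial monads form left proper model categories. A transferred model structure on such algebras is always relatively left proper. It is left proper if the base category is strongly $h$-monoidal, has weak equivalences closed under coproducts, and satisfies a weak form of the monoid axiom. These three conditions are independent, and they are necessary for the conclusion to hold for all tame polynomial monads. The properness results use neither compact generation nor cofibrant generation.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

Monoids, enriched categories with fixed objects, non-symmetric operads and various kinds of reduced operads are algebras over \emph{tame polynomial monads}. Batanin and Berger \cite[Theorem 8.1]{BB} proved that such algebras inherit a relatively left proper model structure from any \emph{compactly generated} monoidal model category $\Ee$ satisfying the \emph{monoid axiom} of Schwede--Shipley \cite{SS}. They obtained left properness when $\Ee$ is moreover \emph{strongly $h$-monoidal}. The purpose of this article is to find out exactly what has to be asked of $\Ee$.

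Compact generation serves two purposes in \cite{BB}. It presents each cofibration of algebras as a retract of a transfinite cell complex, and it guarantees that weak equivalences survive the limit stages. Related work follows the same pattern. Batanin, De Leger and White \cite{BDW} consider a larger class of monads, and White \cite{White} considers commutative monoids, in both cases over compactly generated categories. Pavlov and Scholbach \cite{PS} use a similar compactness condition. Muro \cite[Theorem 1.11]{Muro} needs only the monoid axiom and generating (trivial) cofibrations with presentable domains, but his theorem concerns non-symmetric operads with cofibrant underlying objects. Other forms of relative left properness can be found in \cite{HRY,Carmona}.

We shall see that properness does not depend on the existence of generating cofibrations at all. What matters is the behaviour of coproducts and of weighted colimits. We say that $\Ee$ satisfies the \emph{weight axiom} if attaching trivial cells to the weight of an $\Ee$-enriched colimit changes this colimit by a couniversal weak equivalence (Definition \ref{weight}). This is a consequence of the monoid axiom. We call $\Ee$ \emph{completely $h$-monoidal} if
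\begin{itemize}
\item it is strongly $h$-monoidal;
\item its weak equivalences are closed under arbitrary coproducts;
\item it satisfies the weight axiom.
\end{itemize}
For existence statements we need a smallness condition. We say that $\Ee$ has \emph{$\otimes$-small generators} if it is cofibrantly generated, and the domains of the generating (trivial) cofibrations are small relative to transfinite composites of cobase changes of maps $u\otimes Z$, where $u$ is a cofibration and $Z$ is any object. This holds if $\Ee$ is combinatorial or compactly generated.

\begin{theorem}\label{main}
Let $\Ee$ be an arbitrary monoidal model category and let $T$ be a tame polynomial monad.
\begin{itemize}
\item[(a)] If the transferred model structure on $T$-algebras in $\Ee$ exists, it is relatively left proper.
\item[(b)] If it exists and $\Ee$ is completely $h$-monoidal, it is left proper.
\item[(c)] It exists if $\Ee$ has $\otimes$-small generators and satisfies the weight axiom.
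\item[(d)] Conversely, suppose that for every set $S$ the $\Ee$-categories with object-set $S$ carry a left proper transferred model structure. Then $\Ee$ is completely $h$-monoidal.
\end{itemize}
\end{theorem}

\begin{corol}\label{maincor}
For a monoidal model category $\Ee$ with $\otimes$-small generators the following are equivalent:
\begin{itemize}
\item[(i)] the algebras over every tame polynomial monad carry a left proper transferred model structure;
\item[(ii)] the $\Ee$-categories with any fixed object-set carry a left proper transferred model structure;
\item[(iii)] $\Ee$ is completely $h$-monoidal.
\end{itemize}
If $\Ee$ is pointed and satisfies the monoid axiom, these conditions hold if and only if $\Ee$ is strongly $h$-monoidal.
\end{corol}

A compactly generated, strongly $h$-monoidal model category is completely $h$-monoidal by \cite[Proposition 2.5]{BB}. Theorem \ref{main} therefore contains the theorem of Batanin and Berger (cf.\ also Remark \ref{clause}). It goes beyond the latter both inside and outside the class of combinatorial model categories. For instance, dg algebras and non-symmetric dg operads over any commutative ring form left proper model categories with respect to the underlying chain homotopy equivalences.

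One might hope that compact generation could simply be deleted from \cite{BB}, at least for combinatorial $\Ee$. This is false. We construct a strongly $h$-monoidal combinatorial model category which satisfies the monoid axiom and over which left properness fails. We construct a second one, with weak equivalences closed under coproducts, over which monoids have no transferred model structure at all.

Two limits of the theorem should be noted. We have no general existence theorem without $\otimes$-small generators. Also, the converse concerns the tame monads collectively, and an individual monad may require less of $\Ee$.\vspace{1ex}

The text has three parts.\vspace{1ex}

Part 1 shows that the weight axiom makes certain pushouts and sequential colimits homotopy invariant. The tools are the double mapping cylinder and the telescope of Milnor \cite{Milnor}.

Part 2 proves Theorem \ref{main}. The only property of tame monads which we use is the filtration of free algebra extensions from \cite{BB}. We add two ingredients. The first lifts a tower of free extensions to a category of enriched presheaves, where it becomes a cell complex of weights. This is close in spirit to Fresse's description of functors on algebras by right modules \cite{Fresse}. The second approximates an arbitrary cofibration, up to weak equivalence, by a countable tower of free extensions. It replaces the small object argument once left properness is viewed, as in Rezk \cite{Rezk}, in terms of undercategories.

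Part 3 contains the examples, which are summarised below. The first three columns are the three constituents of complete $h$-monoidality.

\begin{center}
\small
\begin{tabular}{||l||c|c|c||c|c||}
\hline\hline
 & strongly & closed under & weight & monoid & compactly\\
 & $h$-monoidal & coproducts & axiom & axiom & generated\\
\hline\hline
$\Ch(\ZZ)$, Hurewicz (\ref{hurewicz}) & yes & yes & yes & yes & no\\ \hline
$\Ee_2$ (\ref{E2}) & yes & yes & yes & no & no\\ \hline
$\Ch(\ZZ)$, projective (\ref{flat}) & no & yes & yes & yes & yes\\ \hline
$\omega+1$ (\ref{omega}) & yes & no & yes & yes & no\\ \hline
$\Ee_1$ (\ref{E1}) & yes & yes & no & no & no\\
\hline\hline
\end{tabular}
\end{center}

\part{Homotopy colimits without compact generation}

\section{Cellular weights and the weight axiom}

\subsection{Conventions}\label{conv}
A \emph{monoidal model category} $(\Ee,\otimes,e)$ is a bicomplete closed symmetric monoidal category with a model structure satisfying the pushout-product axiom and the unit axiom \cite{Hovey}. We write $\pp$ for the pushout-product and fix a cofibrant resolution $q\to e$.

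The following terms are taken from \cite[Section 1]{BB}. A map $X\to Y$ is an \emph{$h$-cofibration} if cobase change $X/\Ee\to Y/\Ee$ preserves weak equivalences. A weak equivalence is \emph{couniversal} if all its cobase changes are weak equivalences. The category $\Ee$ is \emph{$h$-monoidal} if, for each cofibration $u$ and object $Z$, the map $u\otimes Z$ is an $h$-cofibration, and is a weak equivalence when $u$ is. Such a category is left proper. It is \emph{strongly $h$-monoidal} if in addition weak equivalences are closed under tensor product.

The \emph{strong unit axiom} asks that $q\otimes Z\to Z$ be a weak equivalence for all $Z$. It holds whenever $q\otimes-$ preserves weak equivalences: apply the unit axiom to a cofibrant resolution of $Z$.

We use the \emph{gluing lemma} \cite[Proposition 1.8]{BB}. It says that a levelwise weak equivalence between two spans induces a weak equivalence of pushouts in each of the following cases:
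\begin{itemize}
\item all objects are cofibrant and the right legs of both spans are cofibrations;
\item the model category is left proper and both right legs are $h$-cofibrations.
\end{itemize}

For a class $K$ of maps in a cocomplete category, $\cell(K)$ denotes the class of transfinite composites of cobase changes of maps in $K$. It is closed under cobase change, transfinite composition and coproducts. For a bifunctor which is cocontinuous in each variable there is the standard inclusion
\begin{equation}\label{cellpp}
\cell(K)\pp\cell(K')\subset\cell(K\pp K').
\end{equation}

\subsection{Weights}\label{weights}
For a small $\Ee$-category $\DD$, let $\PD$ be the category of $\Ee$-functors $\DD^{\mathrm{op}}\to\Ee$ and let $y$ be the Yoneda embedding. An $\Ee$-functor $X:\DD\to\Ee$ defines the weighted colimit functor
$$-\star X:\PD\to\Ee,\qquad W\star X=\int^{d}W(d)\otimes X(d).$$
It is a left adjoint, it commutes with tensoring by objects of $\Ee$, and $y(d)\star X\cong X(d)$.

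A map of $\PD$ is \emph{cellular} (resp.\ \emph{trivially cellular}) if it belongs to $\cell\{u\otimes y(d)\}$, where $d$ runs through the objects of $\DD$ and $u$ through the cofibrations (resp.\ trivial cofibrations) of $\Ee$. By (\ref{cellpp}), if $f$ is cellular and $j$ is a trivial cofibration of $\Ee$, then $f\pp j$ is trivially cellular.

Any coproduct $\coprod_\lambda u_\lambda\otimes Z_\lambda$ in which the $u_\lambda$ are cofibrations has the form $f\star X$ with $f$ cellular. Indeed, take $\DD$ discrete and $X=(Z_\lambda)$.

\begin{defin}\label{weight}
A monoidal model category $\Ee$ satisfies the \emph{weight axiom} if $f\star X$ is a couniversal weak equivalence for every small $\Ee$-category $\DD$, every $\Ee$-functor $X:\DD\to\Ee$ and every trivially cellular map $f$ of $\PD$.
\end{defin}

\begin{lem}\label{monoid}
The monoid axiom implies the weight axiom.
\end{lem}

\begin{proof}
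The map $f\star X$ and its cobase changes belong to $\cell\{u\otimes Z\}$, where $u$ runs through the trivial cofibrations and $Z$ through all objects. The monoid axiom says that this class consists of weak equivalences.
\end{proof}

\section{Cylinders and telescopes}

A \emph{resolution} of a sequence $Y_0\to Y_1\to\cdots$ in a model category is a levelwise weak equivalence $\tilde Y_\bullet\to Y_\bullet$ whose source is a sequence of cofibrations between cofibrant objects. Resolutions exist, by successive factorisation.

\begin{defin}
A sequence $Y_\bullet$ is \emph{convergent} if $\colim\tilde Y_\bullet\to\colim Y_\bullet$ is a weak equivalence for each resolution.
\end{defin}

\begin{lem}\label{sequences}
In any model category:
\begin{itemize}
\item[(i)] Sequences of cofibrations between cofibrant objects are convergent.
\item[(ii)] A levelwise weak equivalence between convergent sequences induces a weak equivalence of colimits.
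\item[(iii)] Let $Y_\bullet$ be a convergent sequence over an object $B$. Suppose that each $Y_n\to Y_{n+1}$ factors through an object $E_n$ such that the composite $E_n\to B$ is a weak equivalence. Then $\colim Y_\bullet\to B$ is a weak equivalence.
\end{itemize}
\end{lem}

\begin{proof}
Assertion (i) holds because the colimit is a left Quillen functor for the projective model structure on sequences \cite[Corollary 5.1.6]{Hovey}. For (ii), a resolution of the source is also a resolution of the target.

For (iii), resolve the sequence $Y_0\to E_0\to Y_1\to E_1\to\cdots$. The subsequence $\tilde Y_\bullet$ is a resolution of $Y_\bullet$. The maps $\tilde E_n\to\tilde E_{n+1}$ are trivial cofibrations, hence so is $\tilde E_0\to\colim\tilde E_\bullet=\colim\tilde Y_\bullet$. Thus $\tilde E_0\to\colim Y_\bullet$ is a weak equivalence. So is $\tilde E_0\to B$, and we conclude by $2$-out-of-$3$.
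\end{proof}

\subsection{Standing hypothesis}\label{H}
For the rest of this section we assume:
\begin{itemize}
\item[(H)] $\Ee$ is $h$-monoidal, satisfies the strong unit axiom and the weight axiom, and its weak equivalences are closed under coproducts.
\end{itemize}
Every completely $h$-monoidal model category satisfies (H).

Choose a cylinder $q\sqcup q\to C\to q$, with end inclusions $i_0,i_1:q\to C$. These are trivial cofibrations. For each $Z$ the maps $Z\leftarrow Z\otimes q\to Z\otimes C$ are weak equivalences, so that $-\otimes q$, $-\otimes(q\sqcup q)$ and $-\otimes C$ preserve weak equivalences. Moreover $Z\otimes(q\sqcup q)\to Z\otimes C$ is an $h$-cofibration.

\begin{pro}\label{hcof}
For each cellular map $f$ of $\PD$ and each $X:\DD\to\Ee$, the map $f\star X$ is an $h$-cofibration. In particular, any coproduct of maps $u_\lambda\otimes Z_\lambda$, with $u_\lambda$ a cofibration, is an $h$-cofibration.
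\end{pro}

\begin{proof}
Write $w=f\star X:Q\to L$. For an object $Y$ under $Q$ put
\begin{align*}
P(Y)&=Y\cup_QL,\\
M(Y)&=\big((Y\sqcup L)\otimes q\big)\cup_{Q\otimes(q\sqcup q)}(Q\otimes C),\\
N(Y)&=(Y\otimes q)\cup_{Q\otimes q}(L\otimes C).
\end{align*}
In $M(Y)$ the object $Y$ is attached at the end $i_0$ and $L$ at the end $i_1$. The pushout $N(Y)$ is formed along $w\otimes i_0$. There are natural maps
$$M(Y)\longrightarrow N(Y)\longleftarrow P(Y)\otimes q\longrightarrow P(Y).$$
The first is a cobase change of $w\pp i_1=(f\pp i_1)\star X$ and the second is a cobase change of $L\otimes i_0$. Both are weak equivalences by the weight axiom. The third is a weak equivalence by the strong unit axiom. The functor $M$ preserves weak equivalences by \ref{H} and the gluing lemma. Hence so does $P$.
\end{proof}

\begin{pro}\label{telescope}
Let $W_0\to W_1\to\cdots$ be a sequence of cellular maps in $\PD$. Then $W_\bullet\star X$ is convergent for each $X:\DD\to\Ee$.
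\end{pro}

\begin{proof}
For a sequence $Y_\bullet$ in $\Ee$ or in $\PD$, let $\Tel(Y_\bullet)$ be the pushout of
$$\Big(\coprod_nY_n\Big)\otimes q\longleftarrow\Big(\coprod_nY_n\Big)\otimes(q\sqcup q)\longrightarrow\Big(\coprod_nY_n\Big)\otimes C.$$
The left map is the identity at the end $i_0$ and is given by the maps $Y_n\to Y_{n+1}$ at the end $i_1$. The functor $\Tel$ commutes with colimits, with tensors and with $-\star X$. In $\Ee$ it preserves levelwise weak equivalences, by \ref{H} and the gluing lemma. The maps $C\to q\to e$ induce a natural map
\begin{equation}\label{telmap}
\Tel(Y_\bullet)\to\colim Y_\bullet.
\end{equation}
It suffices to show that (\ref{telmap}) is a weak equivalence for all sequences $W_\bullet\star X$ as in the statement. Indeed, the source of a resolution is itself of this form, with $\DD$ the unit $\Ee$-category and $X=e$.

Let $h_m$ be the sequence in $\Ee$ which equals $\emptyset$ in degrees $<m$ and is constant at $e$ in degrees $\geq m$. Then $R_m=\Tel(h_m)$ is a chain of copies of $C$ indexed by the integers $\geq m$. The map $r_m:R_{m+1}\to R_0$ is a finite composite of cobase changes of $i_1$. The inclusion $q\to R_0$ of the first vertex is a countable composite of cobase changes of $i_0$. So both are trivial cofibrations.

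Write $f_m:W_m\to W_{m+1}$ and $W_\omega=\colim W_\bullet$. Define sequences $W^{(m)}_\bullet$ by $W^{(m)}_n=W_{\max(m,n)}$. Then $W^{(0)}_\bullet=W_\bullet$, and $\colim_mW^{(m)}_\bullet$ is constant at $W_\omega$. The map $W^{(m)}_\bullet\to W^{(m+1)}_\bullet$ is a cobase change of $f_m\pp(h_{m+1}\to h_0)$, because both maps equal $f_m$ in degrees $\leq m$ and are invertible in degrees $>m$. Applying $\Tel$, we find that
$$\Tel(W_\bullet)\to W_\omega\otimes R_0$$
is a countable composite of cobase changes of the maps $f_m\pp r_m$. It is therefore trivially cellular.

Put $Y_\bullet=W_\bullet\star X$ and $Y_\omega=W_\omega\star X$. The map (\ref{telmap}) factors as
$$\Tel(Y_\bullet)\to Y_\omega\otimes R_0\to Y_\omega.$$
The first factor is a weak equivalence by the weight axiom. The second is one because $Y_\omega\otimes q\to Y_\omega\otimes R_0$ and $Y_\omega\otimes q\to Y_\omega$ are.
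\end{proof}

\part{Algebras over tame polynomial monads}

Throughout this part, $T$ is a tame polynomial monad with set of colours $I$. We write $F\dashv U$ for the free-forgetful adjunction between $I$-indexed collections and $T$-algebras. The functor $U$ preserves filtered colimits. Properties of collections are understood colour by colour. A model structure on $T$-algebras is \emph{transferred} if $U$ creates its weak equivalences and fibrations.

\section{Free algebra extensions as weighted colimits}

\subsection{The canonical filtration}\label{filtration}
Tameness means that each connected component of the classifier of semi-free coproducts $A\vee F(K)$ has a terminal object \cite[Definition 6.19]{BB}. Let $\Pi$ be the set of these components. The terminal object of $c\in\Pi$ is an operation of $T$ with a target colour $t(c)$. Its inputs are divided into two finite $I$-coloured sets $\chi(c)$ and $\kappa(c)$, reserved for $A$ and $K$ respectively.

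Let $\Vv$ be any cocomplete closed symmetric monoidal category. Given a $T$-algebra $A$ in $\Vv$, a map $u:K\to L$ in $\Vv^I$ and an attaching map $K\to UA$, put $A[u]=A\cup_{FK}FL$. We use the following result of Batanin and Berger \cite[Theorem 7.11 and the proof of Theorem 8.1]{BB}.

\emph{The collection $UA[u]$ is the colimit of a sequence $UA=P_0\to P_1\to\cdots$ in which, for $k\geq1$, the map $P_{k-1}\to P_k$ is a cobase change of the map $w_k:Q_k\to L_k$ with components}
\begin{equation}\label{wk}
(w_k)_i=\coprod_{c\in\Pi,\ t(c)=i,\ |\kappa(c)|=k}A^{\otimes\chi(c)}\otimes u^{\pp\kappa(c)}.
\end{equation}
Here $A^{\otimes\chi}$ is the tensor product of the components of $A$ prescribed by the colours of $\chi$, and $u^{\pp\kappa}$ is the analogous pushout-product. The objects $P_k,Q_k,L_k$ are colimits of tensor products of components of $A,K,L$, over categories depending only on $T$. The pushout squares are thus natural in the data, and are preserved by cocontinuous strong symmetric monoidal functors.

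\begin{defin}
A \emph{tower} is a continuous chain $(B_\alpha)_{\alpha\leq\lambda}$ of $T$-algebras in $\Ee$ such that $B_{\alpha+1}=B_\alpha[u_\alpha]$ for cofibrations $u_\alpha$ in $\Ee^I$.
\end{defin}

If $UB_0$ is not cofibrant, the maps underlying a tower need not be cofibrations. The next proposition gets around this by making the components of $B_0$ representable.

\begin{pro}\label{linear}
For each tower $(B_\alpha)_{\alpha\leq\lambda}$ there are a small symmetric monoidal $\Ee$-category $\DD$, a strong symmetric monoidal $\Ee$-functor $X:\DD\to\Ee$, and a continuous chain $(\BB_\alpha)_{\alpha\leq\lambda}$ of free extensions of $T$-algebras in $\PD$ such that:
\begin{itemize}
\item[(i)] $-\star X$ takes $(\BB_\alpha)$ to $(B_\alpha)$, and takes the canonical filtration of $\BB_\alpha\to\BB_{\alpha+1}$ to that of $B_\alpha\to B_{\alpha+1}$;
\item[(ii)] each step of the canonical filtration of $\BB_\alpha\to\BB_{\alpha+1}$ is cellular, and is trivially cellular if $u_\alpha$ is a trivial cofibration.
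\end{itemize}
\end{pro}

\begin{proof}
Let $\DD$ be the smallest full $\Ee$-subcategory of $\Ee$ which contains $e$ and the components of $B_0$ and is closed under tensor product. It is small. Let $X$ be its inclusion. Day convolution makes $\PD$ a cocomplete closed symmetric monoidal category with unit $y(e)$. The functors $y$ and $\rho=-\star X$ are strong symmetric monoidal, and $\rho y\cong X$ as such \cite{IK}. Being a strong symmetric monoidal left adjoint, $\rho$ induces a functor on $T$-algebras which preserves free algebras and colimits.

Since $X\cong\DD(e,-)$, we have $\rho W\cong W(e)$. By the Yoneda lemma, $\rho$ thus induces bijections
\begin{equation}\label{lift}
\PD(K\otimes y(e),W)\cong\Ee(K,\rho W).
\end{equation}

The algebra $B_0$ lives in $\DD$, so $\BB_0=y(B_0)$ is a $T$-algebra in $\PD$ with $\rho\BB_0\cong B_0$. Suppose $\BB_\alpha$ is constructed, with $\rho\BB_\alpha\cong B_\alpha$. By (\ref{lift}) the attaching map $K_\alpha\to UB_\alpha$ of $u_\alpha$ lifts to a map $K_\alpha\otimes y(e)\to U\BB_\alpha$. We use this lift to define
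$$\BB_{\alpha+1}=\BB_\alpha[u_\alpha\otimes y(e)].$$
At limit ordinals we take colimits. Assertion (i) follows from the properties of $\rho$.

For (ii), observe that
$$(u\otimes y(d))\pp(u'\otimes y(d'))\cong(u\pp u')\otimes y(d\otimes d').$$
By (\ref{cellpp}) and the pushout-product axiom, the pushout-product of two cellular maps is cellular, and is trivially cellular if one of the two is.

Call an object $W$ of $\PD$ \emph{good} if $W\otimes-$ preserves cellular maps and trivially cellular maps. Representables are good, and so are finite tensor products of good objects. If $g:V\to W$ is cellular and $V$ is good, then $W$ is good, because $W\otimes f$ is a cobase change of $V\otimes f$ followed by $g\pp f$.

The components of $\BB_0$ are good. Suppose that those of $\BB_\alpha$ are. Then formula (\ref{wk}), in which $\kappa(c)$ is never empty, gives (ii) for this $\alpha$. In particular $U\BB_\alpha\to U\BB_{\alpha+1}$ is cellular. By transfinite induction all maps $U\BB_0\to U\BB_\alpha$ are cellular and all $\BB_\alpha$ have good components. This proves (ii).
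\end{proof}

\begin{corol}\label{towers}
Let $(B_\alpha)_{\alpha\leq\lambda}$ be a tower.
\begin{itemize}
\item[(i)] If $\Ee$ satisfies the weight axiom and all $u_\alpha$ are trivial cofibrations, then $B_0\to B_\lambda$ is a weak equivalence.
\item[(ii)] Suppose that $\Ee$ satisfies \textup{(H)} and that $\lambda=\omega$. Let $Z$ be any object of $\Ee$. Then $Z\otimes UB_\bullet$ is convergent. So is $Z\otimes P_\bullet$, where $P_\bullet$ is the canonical filtration of any of the maps $B_n\to B_{n+1}$.
\end{itemize}
\end{corol}

\begin{proof}
In (i), the map $U\BB_0\to U\BB_\lambda$ is trivially cellular. For (ii), apply Proposition \ref{telescope} to the lifted sequences and to the $\Ee$-functor $Z\otimes X$.
\end{proof}

\section{Existence and left properness of the transfer}

\begin{pro}\label{existence}
If $\Ee$ has $\otimes$-small generators and satisfies the weight axiom, then the transferred model structure on $T$-algebras exists.
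\end{pro}

\begin{proof}
Place the generating cofibrations (resp.\ trivial cofibrations) of $\Ee$ in a single colour, and let $G$ (resp.\ $G'$) be the set of their images under $F$. By the transfer theorem \cite[Theorem 11.3.2]{Hirschhorn}, it suffices to show that $G$ and $G'$ permit the small object argument and that $\cell(G')$ consists of weak equivalences.

The maps in $\cell(G)$ and $\cell(G')$ are composites of towers. By (\ref{wk}) their underlying maps lie in $\cell\{u\otimes Z\}$, where $u$ runs through the cofibrations. Since $U$ preserves filtered colimits, the required smallness follows by adjunction. The second condition is Corollary \ref{towers}(i).
\end{proof}

In the rest of this section $\Ee$ need not be cofibrantly generated. We assume that the transferred model structure on $T$-algebras exists.

\subsection{The standard tower of a cofibration}\label{standard}
Let $A\to B$ be a cofibration of $T$-algebras. We construct a tower $(B_n)_{n\leq\omega}$ over $B$, starting from $B_0=A$. Given $B_n\to B$, factor its underlying map in $\Ee^I$ as a cofibration $u_n:UB_n\to E_n$ followed by a weak equivalence $E_n\to UB$. Let $B_{n+1}=B_n[u_n]$, attached along the identity of $UB_n$. The map $E_n\to UB$ extends $B_n\to B$ to $B_{n+1}$.

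For a map of algebras $A\to A'$, put $B'=B\cup_AA'$ and $B'_n=B_n\cup_AA'$. Then $(B'_n)_{n\leq\omega}$ is a tower with the same cofibrations $u_n$.

\begin{lem}\label{approx}
If $UB_\bullet$ is convergent and $B_\omega\to B'_\omega$ is a weak equivalence, then $B\to B'$ is a weak equivalence.
\end{lem}

\begin{proof}
The map $UB_n\to UB_{n+1}$ factors through $E_n$. So $B_\omega\to B$ is a weak equivalence by Lemma \ref{sequences}(iii). Since $F$ is left Quillen, $A\to B_\omega$ is a cofibration. Thus $B_\omega\to B$ is a weak equivalence between cofibrant objects in the model category of algebras under $A$. Cobase change along $A\to A'$ is a left Quillen functor between the undercategories, so $B'_\omega\to B'$ is a weak equivalence. The claim follows by $2$-out-of-$3$.
\end{proof}

An algebra $A$ is \emph{$U$-cofibrant} if $UA$ is cofibrant. As in \cite{BDW}, the model structure is called \emph{relatively left proper} if the cobase change of a weak equivalence between $U$-cofibrant algebras along a cofibration is a weak equivalence.

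\begin{theorem}\label{relative}
Over any monoidal model category, a transferred model structure on $T$-algebras is relatively left proper.
\end{theorem}

\begin{proof}
Let $A\to A'$ be a weak equivalence between $U$-cofibrant algebras and let $A\to B$ be a cofibration. In the notation of \ref{standard}, we show by induction that $B_n\to B'_n$ is a weak equivalence between $U$-cofibrant algebras.

Assume this for $n$. Then $u_n$ is a cofibration between cofibrant objects, and so is $u_n^{\pp\kappa}$ for each non-empty $\kappa$. Each map $B_n^{\otimes\chi}\to(B'_n)^{\otimes\chi}$ is either the identity of $e$ or a weak equivalence between cofibrant objects. Consider the canonical filtrations of $B_n[u_n]$ and $B'_n[u_n]$, and mark the terms of the second with primes. By (\ref{wk}), $w_k$ and $w'_k$ are cofibrations between cofibrant objects, and $Q_k\to Q'_k$ and $L_k\to L'_k$ are weak equivalences. The gluing lemma shows inductively that $P_\bullet\to P'_\bullet$ is a levelwise weak equivalence between sequences of cofibrations of cofibrant objects. Lemma \ref{sequences}(i) and (ii) complete the induction step.

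The argument also shows that $UB_\bullet$ and $UB'_\bullet$ are sequences of cofibrations between cofibrant objects. Hence they are convergent, $B_\omega\to B'_\omega$ is a weak equivalence, and Lemma \ref{approx} applies.
\end{proof}

\begin{remark}\label{clause}
The definition of relative left properness in \cite{BB} also asks that $B$ and $B'$ be $U$-cofibrant. This holds when $\Ee$ has $\otimes$-small generators. Each cofibration out of $A$ is then a retract, under $A$, of the composite of a tower starting at $A$. If $A$ is $U$-cofibrant, then (\ref{wk}) and transfinite induction show that all terms of such a tower are $U$-cofibrant. The same applies to $A'$.
\end{remark}

\begin{defin}
A map $g$ of $\Ee$ is a \emph{$\otimes$-equivalence} if $Z\otimes g$ is a weak equivalence for every object $Z$. A map of algebras is a $\otimes$-equivalence if its components are.
\end{defin}

Finite tensor products of $\otimes$-equivalences are $\otimes$-equivalences. In a strongly $h$-monoidal model category every weak equivalence is a $\otimes$-equivalence.

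\begin{theorem}\label{proper}
Suppose that $\Ee$ satisfies \textup{(H)}. Then, in a transferred model structure on $T$-algebras, the cobase change of a $\otimes$-equivalence along a cofibration is a weak equivalence. In particular, the model structure is left proper if $\Ee$ is completely $h$-monoidal.
\end{theorem}

\begin{proof}
Let $A\to A'$ be a $\otimes$-equivalence and let $A\to B$ be a cofibration. We keep the notation of the preceding proof and show by induction that $B_n\to B'_n$ is a $\otimes$-equivalence.

Assume this for $n$ and fix an object $Z$. By (\ref{wk}), the maps $Z\otimes Q_k\to Z\otimes Q'_k$ and $Z\otimes L_k\to Z\otimes L'_k$ are coproducts of maps obtained by tensoring some $B_n^{\otimes\chi}\to(B'_n)^{\otimes\chi}$ with an object. They are therefore weak equivalences. The maps $Z\otimes w_k$ and $Z\otimes w'_k$ are $h$-cofibrations by Proposition \ref{hcof}. By the gluing lemma and induction on $k$, all maps $Z\otimes P_k\to Z\otimes P'_k$ are weak equivalences. Both sequences are convergent by Corollary \ref{towers}(ii). Hence $Z\otimes UB_{n+1}\to Z\otimes UB'_{n+1}$ is a weak equivalence, which completes the induction step.

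The sequences $UB_\bullet$ and $UB'_\bullet$ are convergent, again by Corollary \ref{towers}(ii). So $B_\omega\to B'_\omega$ is a weak equivalence, and Lemma \ref{approx} applies.
\end{proof}

\section{Necessity of the conditions}

The $\Ee$-categories with a fixed object-set are the algebras over a tame polynomial monad \cite[Remark 9.3]{BB}. These monads detect all three constituents of complete $h$-monoidality.

\begin{theorem}\label{converse}
Suppose that for each set $S$ the $\Ee$-categories with object-set $S$ carry a left proper transferred model structure. Then $\Ee$ is completely $h$-monoidal.
\end{theorem}

\begin{proof}
Let $\DD$ be a small $\Ee$-category, and let $X:\DD\to\Ee$, $W\in\PD$ and a map $W\star X\to Y$ be given. Let $\CC=\CC(X,W,Y)$ be obtained from $\DD$ by adjoining two objects $s,t$ with
$$\CC(s,d)=X(d),\quad\CC(d,t)=W(d),\quad\CC(s,t)=Y,\quad\CC(s,s)=\CC(t,t)=e.$$
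The remaining new hom-objects are initial. Composition is given by the actions of $\DD$ and by the maps $W(d)\otimes X(d)\to W\star X\to Y$. For $f:W\to W'$ put $Y'=Y\cup_{W\star X}(W'\star X)$. We obtain an $\Ee$-functor
\begin{equation}\label{collage}
\CC(X,W,Y)\to\CC(X,W',Y').
\end{equation}
By the universal property of $Y'$, it has the following property.
\begin{itemize}
\item[($*$)] Let $\phi:\CC(X,W,Y)\to\mathbb{A}$ be an $\Ee$-functor which is the identity on objects. Its extensions along (\ref{collage}) correspond, bijectively and naturally, to the extensions along $f$ of the map $W\to\mathbb{A}(\phi-,t)$ in $\PD$.
\end{itemize}
Cellular maps lift against objectwise trivial fibrations, and trivially cellular maps lift against objectwise fibrations. So (\ref{collage}) is a cofibration if $f$ is cellular, and a trivial cofibration if $f$ is trivially cellular. In the latter case its component $Y\to Y'$ is a weak equivalence. This is the weight axiom.

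Next take for $\DD$ the unit $\Ee$-category, for $X$ an object $Z$, and for $f$ a cofibration $u:K\to L$. A weak equivalence $Y\to Y_1$ under $K\otimes Z$ gives a weak equivalence $\CC(Z,K,Y)\to\CC(Z,K,Y_1)$. By ($*$), its cobase change along the cofibration (\ref{collage}) is $\CC(Z,L,Y')\to\CC(Z,L,Y'_1)$. By left properness, $Y'\to Y'_1$ is a weak equivalence. Thus $u\otimes Z$ is an $h$-cofibration.

Finally, let $g_\lambda:X_\lambda\to X'_\lambda$ be a family of weak equivalences and let $Z_\lambda$ be a family of objects. For an object $L$, let $\mathbb{G}(X,L)$ be the free $\Ee$-category on the graph with vertices $s,t,a_\lambda,b_\lambda$ and edge-objects
$$s\xrightarrow{\ X_\lambda\ }a_\lambda\xrightarrow{\ L\ }b_\lambda\xrightarrow{\ Z_\lambda\ }t,$$
all other edge-objects being initial. The hom-objects of $\mathbb{G}(X,\emptyset)$ are $X_\lambda$, $Z_\lambda$, $e$ and $\emptyset$, so $\mathbb{G}(X,\emptyset)\to\mathbb{G}(X',\emptyset)$ is a weak equivalence. Its cobase change along the cofibration $\mathbb{G}(X,\emptyset)\to\mathbb{G}(X,q)$ is $\mathbb{G}(X,q)\to\mathbb{G}(X',q)$. The $(s,t)$-component of the latter is
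$$\coprod_\lambda Z_\lambda\otimes q\otimes g_\lambda,$$
which is therefore a weak equivalence. In particular $q\otimes-$ preserves weak equivalences, so the strong unit axiom holds. It follows that $\coprod_\lambda Z_\lambda\otimes g_\lambda$ is a weak equivalence. Hence weak equivalences are closed under coproducts and tensor products. Together with the preceding paragraph, this also shows that $\Ee$ is strongly $h$-monoidal.
\end{proof}

\begin{lem}\label{pointed}
If $\Ee$ is pointed and its weak equivalences are closed under tensor product, then they are closed under coproducts.
\end{lem}

\begin{proof}
Coproducts of trivial cofibrations are trivial cofibrations. By factorisation it suffices to treat a family of trivial fibrations $p_\lambda$. Their product $p$ is a trivial fibration. Since $\Ee$ is pointed, each $p_\lambda$ is a retract of $p$. So $\coprod_\lambda p_\lambda$ is a retract of the weak equivalence $\coprod_\lambda p\cong(\coprod_\lambda e)\otimes p$.
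\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{maincor}]
Statements (a), (b), (c) and (d) are \ref{relative}, \ref{proper}, \ref{existence} and \ref{converse} respectively. In the corollary, (ii) is a special case of (i), (ii) implies (iii) by (d), and (iii) implies (i) by (b) and (c). The last assertion follows from Lemmas \ref{monoid} and \ref{pointed}.
\end{proof}

\part{Examples}

\section{Chain complexes}

Let $\Ch(\mathbf{k})$ be the category of unbounded chain complexes over a commutative ring $\mathbf{k}$. In its \emph{Hurewicz model structure} the weak equivalences are the chain homotopy equivalences, the cofibrations are the degreewise split monomorphisms, and the fibrations are the degreewise split epimorphisms. This structure is monoidal, and for $\mathbf{k}=\ZZ$ it is not cofibrantly generated \cite{CH}. All objects are cofibrant, so it satisfies the monoid axiom and is completely $h$-monoidal.

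\begin{corol}\label{hurewicz}
For each commutative ring $\mathbf{k}$ and each tame polynomial monad $T$, the Hurewicz model structure transfers to a left proper model structure on $T$-algebras in $\Ch(\mathbf{k})$.
\end{corol}

\begin{proof}
By Theorem \ref{main} only existence needs a proof. For this we argue as in J.~Kelly's treatment of Hurewicz transfers \cite{Kelly}. The category of algebras is locally presentable, and the Hurewicz factorisations through mapping cylinders and cocylinders are accessible functors. In this situation the transfer exists as soon as each map $f:A\to B$ with the left lifting property against all fibrations is a weak equivalence \cite[Corollary 2.7]{GKR}.

Factor $0\to UB$ as a trivial cofibration $u:0\to D$ followed by a fibration. Then $f$ factors as $A\to A[u]\to B$. The second map is degreewise split epic because $D\to UB$ is. So $f$ is a retract of the first map, which is a weak equivalence by Corollary \ref{towers}(i).
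\end{proof}

\begin{example}\label{flat}
The projective model structure on $\Ch(\mathbf{k})$ satisfies (H), by \cite[Corollary 1.18 and Proposition 2.5]{BB}. For $\mathbf{k}=\ZZ$ it is not strongly $h$-monoidal. Call a complex \emph{flat} if tensoring with it preserves quasi-isomorphisms. Cofibrant complexes are flat. Replacing $Z$ by a cofibrant resolution, one sees that a quasi-isomorphism between flat complexes is a $\otimes$-equivalence. Theorem \ref{proper} thus extends relative left properness from cofibrant to flat underlying complexes. Over $\ZZ$ this covers all degreewise torsion-free algebras.
\end{example}

\section{Independence of the conditions}

The three model categories of this section are combinatorial and strongly $h$-monoidal. None of them is compactly generated, since each violates one of the conclusions of \cite[Proposition 2.5]{BB}.

\begin{pro}\label{omega}
There is a strongly $h$-monoidal combinatorial model category which satisfies the monoid axiom, but over which the transferred model structure for some tame polynomial monad is not left proper.
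\end{pro}

\begin{proof}
Take the ordered set $\omega+1=\{0<1<\dots<\omega\}$ with tensor product $\min$. It is bicomplete and cartesian closed. Besides the identities, let the weak equivalences be the maps between finite ordinals and let the cofibrations be the maps with target $\omega$. Let all maps be fibrations.

Each map is a cofibration or a weak equivalence, which gives the factorisations. A weak equivalence with target $\omega$ is an identity, which gives the liftings. The other axioms are clear, and $0\to\omega$ generates the cofibrations. The unit $\omega$ is cofibrant, and $(m\to\omega)\pp(n\to\omega)$ is the cofibration $\max(m,n)\to\omega$. Trivial cofibrations are identities. So we have a monoidal model category satisfying the monoid axiom.

Pushouts are given by $\max$, and both $\max$ and $\min$ preserve weak equivalences. Hence the model category is strongly $h$-monoidal. But the coproduct of the weak equivalences $0\to n$, for $n<\omega$, is $0\to\omega$, which is not a weak equivalence. We conclude by Theorem \ref{main}(c) and (d).
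\end{proof}

\subsection{Helices}\label{helices}
The two remaining examples use an invariant which is compatible with coproducts and with pushouts along monomorphisms, but not with increasing unions.

Let $\Xx$ be the category of simplicial sets with an automorphism $\tau$. A \emph{helix} in $X\in\Xx$ is a sequence of simplices $x_n\in X_n$, defined for all sufficiently large $n$, with
$$d_{n+1}x_{n+1}=x_n,\qquad d_0x_{n+1}=\tau x_n.$$
Put $\beta(X)=1$ if $X$ contains a helix and $\beta(X)=0$ otherwise. This defines a functor $\beta:\Xx\to\{0<1\}$. It preserves $\aleph_1$-filtered colimits, since a helix consists of countably many simplices and relations. For a set or simplicial set $K$, put $|K|=0$ if $K$ is empty and $|K|=1$ otherwise. Then:
\begin{itemize}
\item[(1)] $\beta$ preserves coproducts;
\item[(2)] $\beta(K\times X)=\min(|K|,\beta X)$, where $\tau$ acts trivially on $K$;
\item[(3)] $\beta(X\cup_YY')=\max(\beta X,\beta Y')$ for each monomorphism $Y\to Y'$.
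\end{itemize}
Indeed, a helix is connected, which gives (1). For (2), use the projection and a vertex of $K$. For (3), a helix of the pushout which is not contained in $X$ eventually consists of simplices of $Y'\setminus Y$, and these form a helix in $Y'$.

Let $\tau$ act by translation on the discrete simplicial set $\ZZ$, on the nerve $\mathrm{N}\ZZ$ of the ordered set $\ZZ$, and on the union $\Lambda\subset\mathrm{N}\ZZ$ of the edges $[n,n+1]$. Clearly $\beta(\ZZ)=0$. Hence $\beta(\Delta^n\times\ZZ)=0$ and $\beta(\Lambda)=0$ by (2) and (3). On the other hand, the simplices $(0<1<\dots<n)$ form a helix, so $\beta(\mathrm{N}\ZZ)=1$.

\subsection{The model category $\Nn$}\label{N}
Let $\Nn$ be the full subcategory of $\Xx\times\{0<1\}$ spanned by the pairs $(X,\epsilon)$ with $\beta(X)\leq\epsilon$. It is reflective, with reflector $(X,\epsilon)\mapsto(X,\max(\epsilon,\beta X))$, and it is closed under $\aleph_1$-filtered colimits. So it is locally presentable.

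Call $(X,\epsilon)\to(X',\epsilon')$ a weak equivalence if $\epsilon=\epsilon'$, and a cofibration if $X\to X'$ is invertible. Let all maps be fibrations. The trivial cofibrations are the isomorphisms. Each map factors as $(X,\epsilon)\to(X,\epsilon')\to(X',\epsilon')$. In a lifting problem of a cofibration against a weak equivalence, the top map itself provides the lift. We obtain a combinatorial model structure, with generating cofibration $(\emptyset,0)\to(\emptyset,1)$.

Call a map of $\Nn$ \emph{injective} if its $\Xx$-component is. By (1) and (3), the functor $\epsilon:\Nn\to\{0<1\}$ preserves coproducts and pushouts along injective maps. Therefore weak equivalences are closed under coproducts, injective maps are $h$-cofibrations, and injective weak equivalences are couniversal.

Simplicial sets act on $\Xx\times\{0<1\}$ by
$$K\cdot(X,\epsilon)=(K\times X,\min(|K|,\epsilon)).$$
By (2) this action commutes with the reflector. It thus restricts to an action on $\Nn$ which is cocontinuous in each variable. Let $i:K\to L$ be a simplicial map and let $j:N\to N'$ be a cofibration of $\Nn$. Then $i\pp j$ is a cofibration, since its $\Xx$-component is invertible. It is invertible if $j$ is. It is also invertible if $|K|=|L|$, because the weak equivalence $K\cdot N'\to L\cdot N'$ then factors through it.

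\begin{pro}\label{E1}
There is a strongly $h$-monoidal combinatorial model category $\Ee_1$, with weak equivalences closed under coproducts, in which monoids admit no transferred model structure. In particular $\Ee_1$ does not satisfy the weight axiom.
\end{pro}

\begin{proof}
Let $\Ee_1=\sSet\times\Nn$, with Quillen's model structure on the first factor and
$$(K,N)\otimes(K',N')=(K\times K',\ K\cdot N'\sqcup K'\cdot N).$$
This is a symmetric monoidal structure with cofibrant unit $(\Delta^0,\emptyset)$. It is cocontinuous in each variable, hence closed. The pushout-product axiom follows from \ref{N} and the formula
$$(i,j)\pp(i',j')=\big(i\pp i',\ (i\pp j')\sqcup(i'\pp j)\big).$$
The value of $\epsilon$ on a tensor product is
\begin{equation}\label{eps}
\max\big(\min(|K|,\epsilon N'),\ \min(|K'|,\epsilon N)\big),
\end{equation}
so weak equivalences are closed under tensor product. They are closed under coproducts in both factors. The tensor product of a cofibration with any object is injective in both factors, hence an $h$-cofibration. Thus $\Ee_1$ is strongly $h$-monoidal.

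The object $R=(\ZZ,(\ZZ,0))$ is a monoid: the first component is the group $\ZZ$, and it acts on the second component by translation from both sides. For a left $R$-module $(K,N)$, the simplicial set $K$ carries an action of $\ZZ$ and is thus an object of $\Xx$. This functor has the left adjoint
$$\Gamma(X)=R\otimes_{(\ZZ,\emptyset)}(X,\emptyset)\cong\big(X,(X,\beta X)\big).$$
Consequently, the functor from monoids under $R$ to $\Xx$ which takes the first component has as left adjoint the tensor algebra over $R$ of the bimodule $\Gamma(X)\otimes R$, namely
$$\Theta(X)=\coprod_{n\geq0}\Gamma(X)^{\otimes n}\otimes R.$$
By (\ref{eps}), the value of $\epsilon$ on $\Theta(X)$ is $\beta(X)$.

The inclusion $\Lambda\to\mathrm{N}\ZZ$ is a monomorphism between contractible simplicial sets with free $\ZZ$-action. It therefore lifts against all equivariant maps which are Kan fibrations. By adjunction, $\Theta(\Lambda)\to\Theta(\mathrm{N}\ZZ)$ lifts against all maps of monoids which are fibrations in $\Ee_1$. In a transferred model structure it would be a weak equivalence. It is not, since $\beta(\Lambda)=0$ and $\beta(\mathrm{N}\ZZ)=1$. The last assertion follows from Proposition \ref{existence}.
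\end{proof}

Our last example shows that Corollary \ref{maincor} applies to combinatorial model categories which are neither compactly generated nor satisfy the monoid axiom.

\begin{pro}\label{E2}
There is a completely $h$-monoidal combinatorial model category $\Ee_2$ which does not satisfy the monoid axiom.
\end{pro}

\begin{proof}
Let $\Set^{\to}$ be the category of maps of sets. Its class of monomorphisms is $\cell\{b,c\}$, where
$$b:(\emptyset\to\emptyset)\to(\emptyset\to1),\qquad c:(\emptyset\to1)\to(1\to1).$$
Let $p:P\to P'$ be the injective map
$$\Big(\coprod_{n\geq1}\partial\Delta^n\times\ZZ,\ 0\Big)\to\Big(\coprod_{n\geq1}\Delta^n\times\ZZ,\ 0\Big)$$
of $\Nn$. We denote copowers by juxtaposition. For $K=(K_1\to K_0)$ put $\langle K\rangle=K_0P\cup_{K_1P}K_1P'$. The functor $\langle-\rangle:\Set^\to\to\Nn$ is cocontinuous, takes $c$ to $p$, and takes monomorphisms to injective maps. Moreover $\epsilon\langle K\rangle=0$ for all $K$.

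Let $\Ee_2=\Set\times\Set^\to\times\Set\times\Nn$, and define $(S,K,Z,N)\otimes(S',K',Z',N')$ to be
$$\big(SS',\ SK'\sqcup S'K,\ SZ'\sqcup S'Z,\ SN'\sqcup S'N\sqcup Z\langle K'\rangle\sqcup Z'\langle K\rangle\big).$$
This is a closed symmetric monoidal structure. We use the following combinatorial model structures on the first three factors.
\begin{itemize}
\item In the first, the cofibrations are the injections, and $S\to S'$ is a weak equivalence if $|S|=|S'|$. The trivial cofibrations form the class $\cell\{a\}$, where $a:1\to2$.
\item In the second, the cofibrations are the monomorphisms and all maps are weak equivalences.
\item In the third, the cofibrations are the bijections and all maps are weak equivalences.
\end{itemize}
The unit is cofibrant. The pushout-product axiom can be checked for each pair of factors. For the first and fourth it follows from \ref{N}. For pairs involving the third it holds because the cofibrations there are invertible. The other cases are immediate.

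Weak equivalences are detected by $|S|$ and $\epsilon N$, and formula (\ref{eps}) remains valid with $S,S'$ in place of $K,K'$. The tensor product of a cofibration with any object is injective in the first and fourth factors. As for $\Ee_1$, it follows that $\Ee_2$ is strongly $h$-monoidal and that its weak equivalences are closed under coproducts. It also follows that any coproduct of maps $u\otimes Y$, with $u$ a trivial cofibration, is a couniversal weak equivalence.

We now verify the weight axiom. A trivially cellular map $f:W\to W'$ is built from cells $a\otimes y(d)$, $b\otimes y(d)$ and $c\otimes y(d)$.
\begin{itemize}
\item An $a$-cell adds a summand $y(d)$. It can be attached precisely when the first component of $W(d)$ is non-empty. No cell alters this condition, since $W$ is a presheaf.
\item A $b$-cell has initial domain, and so also just adds a summand.
\item A $c$-cell is attached along an element of the target of the second component of $W(d)$. Attaching $c$-cells does not change this target.
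\end{itemize}
We may therefore attach all $a$-cells and $b$-cells at once, and then all $c$-cells at once. Hence $f\star X$ is a composite of two cobase changes of coproducts of maps $u\otimes X(d)$, with $u$ a trivial cofibration. It is thus a couniversal weak equivalence.

Finally, the tensor product of the trivial cofibration $c$ with $(\emptyset,\emptyset,1,\emptyset)$ is $p$, placed in the fourth factor. For each $n\geq1$ the inclusion $(\partial\Delta^n\times\ZZ,0)\to(\Delta^n\times\ZZ,0)$ is a retract of $p$. The map $(\ZZ,0)\to(\mathrm{N}\ZZ,1)$ is a transfinite composite of cobase changes of these inclusions, and it is not a weak equivalence. So the monoid axiom fails.
\end{proof}

\end{document}
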